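# The smooth Whitehead spectrum at odd regular primes, by way of the Bott element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd regular prime. Rognes proved that the suspended cokernel-of-J spectrum is a wedge summand of the $p$-completed Whitehead spectrum $Wh(*)$, and that the complementary summand has the same torsion homotopy as the fiber of the restricted $S^1$-transfer. We give a shorter proof. It requires no prior knowledge of the homotopy types of $K(\mathbb Z)$ and $TC(\mathbb Z)$, no Tate–Poitou duality, and no unstable splitting map. They are replaced by a count of units modulo $p$-th powers and by the relation $\beta^p\doteq v_1\beta$ in the mod $p$ stable homotopy of $\mathbb CP^\infty$.

**AMS Classification numbers.** Primary: 19D10. Secondary: 19D55, 19F27, 55P42.

**Keywords.** Whitehead spectrum, cyclotomic trace, Bott element, Adams map, circle transfer.

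## 1 Introduction

This paper gives a short proof of Rognes' description [23] of the smooth Whitehead spectrum $Wh(*)$, completed at an odd regular prime $p$. Earlier arguments begin with the homotopy types of $K(\mathbb Z)$ and $TC(\mathbb Z)$ and analyze the maps between their wedge summands. We begin with their mod $p$ homotopy groups only. The relevant maps are examined in degrees up to $q=2p-2$, where connectivity controls them, and the Adams map $v_1$ takes care of all higher degrees.

Section 2 states the general theorems that we quote and proves four lemmas in stable homotopy theory. One of the quoted theorems is the Lichtenbaum–Quillen conjecture, which was a hypothesis in [23] and has since been proved.

In section 3 we use Kummer theory to find the mod $p$ homotopy of the cofiber of the cyclotomic trace. From this we obtain in 3.3 a cofiber sequence and a splitting
$$
j\vee\Sigma^{-2}ko\longrightarrow Wh(*)\longrightarrow\Sigma\mathbb CP^\infty_{-1}\longrightarrow\Sigma j\vee\Sigma^{-1}ko, \tag{1.1}
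$$
$$
Wh(*)\simeq\Sigma c\vee W. \tag{1.2}
$$
Here $j$ and $c$ are the image-of-J and cokernel-of-J spectra.

In section 4 we construct integral homotopy classes of $\mathbb CP^\infty_{-1}$ from the powers of the Bott element. They show in 4.3 that there is a cofiber sequence
$$
\Sigma^2ko\longrightarrow W\xrightarrow{\ \tau\ }P_0\operatorname{hofib}(t)\longrightarrow\Sigma^3ko \tag{1.3}
$$
in which $\pi_*(\tau)$ is split injective and is an isomorphism on torsion subgroups. Here $t\colon\Sigma\mathbb CP^\infty\to S$ is the restricted $S^1$-transfer and $P_0$ is the connective cover.

These assertions make up the main theorem of [23]. Section 5 proves the remaining clauses of [23, 3.8 and 3.13], which concern linearization and a summand $\Sigma\mathbb HP^\infty$. The calculations and geometric applications that [23] deduces from these results are not repeated.

The proof in [23] relies on the homotopy types found by Dwyer and Friedlander [10] and by Bökstedt and Madsen [7], and on Tate–Poitou duality. For (1.3) it also uses a space level map out of $SU$, due to Klein and Rognes [13], and the classification of H-maps $BU\to BU$ from [15]. Blumberg and Mandell [3], [4], [5] extended the results to irregular primes, building on these methods. None of the five ingredients just listed is used below.

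Several ideas are borrowed. The reduction to $K(\mathbb Z)\to K(\mathbb Z_p)$, the use of $P^1$ on the bottom cell of $\mathbb CP^\infty_{-1}$, the cellular vanishing arguments in 3.3 and 5.2, the transfer in 5.2, and the principle of extending a low-degree surjection periodically are all in [23]. Lemma 2.8 is a recognition result of the kind proved in [22]. Lemma 4.1 is a form of Snaith's comparison of Bott elements with Adams maps [24], and the powers of the Bott element were studied by Toda and by Mosher [18]. The map in 4.2 is a version of the lift of $1-g\psi^g$ in the work of Madsen and Schlichtkrull [14] and Madsen and Tillmann [16]. We prove each of these statements in the form needed.

## 2 Algebraic and topological $K$-theory

### Conventions

Let $p$ be an odd prime and $q=2p-2$, so that $4\mid q$. Fix a positive integer $r$ that generates $(\mathbb Z/p^2)^\times$. **All spectra are completed at $p$**, and based spaces are identified with their suspension spectra. We write $P_0E$ for the connective cover of $E$. A map is $n$-connected if its cofiber has no homotopy in degrees $\le n$. The sign $\doteq$ means equality up to a unit.

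Put $\bar\pi_nE=\pi_n(E\wedge S/p)$, so that there is an exact sequence
$$0\to(\pi_nE)/p\to\bar\pi_nE\to(\pi_{n-1}E)[p]\to0 .$$
By completeness, $(\pi_nE)/p=0$ implies $\pi_nE=0$, and a $\bar\pi_*$-isomorphism is an equivalence. The Adams map $v_1\colon\Sigma^qS/p\to S/p$ is a $K$-theory equivalence [1]. It makes $\bar\pi_*E$ an $\mathbb F_p[v_1]$-module, naturally in $E$.

### The trace map for a point

Let $X=\mathbb CP^\infty_{-1}$ be the Thom spectrum of $-\gamma$, where $\gamma$ is the tautological line bundle over $\mathbb CP^\infty$. Its homology has a basis $b_n\in H_{2n}(X)$ for $n\ge-1$, and the dual mod $p$ classes satisfy $P^1y^n=ny^{n+p-1}$. There is a cofiber sequence
$$S^{-2}\to X\to\mathbb CP^\infty_+\to S^{-1}$$
whose last map is the desuspended $S^1$-transfer [14]. Since $\pi_1S=0$ at $p$, the $0$-cell splits off:
$$X\simeq S\vee\overline X,\qquad \Sigma\overline X=\operatorname{hofib}(t\colon\Sigma\mathbb CP^\infty\to S).$$
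The spectrum $\overline X$ has one cell in each of the dimensions $-2,2,4,6,\dots$.

**Theorem 2.1** (Waldhausen [28], Bökstedt–Hsiang–Madsen [6]). *There are splittings $A(*)\simeq S\vee Wh(*)$ and $TC(S)\simeq S\vee\Sigma X$, with $S$ included by the unit, under which the cyclotomic trace is the wedge of the identity of $S$ and a map $\widetilde{\operatorname{trc}}\colon Wh(*)\to\Sigma X$.*

**Theorem 2.2** (Dundas [9], Waldhausen [27]). *The square of trace and linearization maps*
$$
\begin{array}{ccc}
A(*)&\xrightarrow{\ \lambda\ }&K(\mathbb Z)\\
\downarrow&&\downarrow\\
TC(S)&\xrightarrow{\ \lambda\ }&TC(\mathbb Z)
\end{array}
$$
*is homotopy Cartesian, and the maps $\lambda$ are $q$-connected.*

The exact connectivity matters, so we recall its source. The fiber of $BGL(S)\to BGL(\mathbb Z)$ is simply connected, and for $n\ge2$ its $n$-th homotopy group consists of matrices over $\pi_{n-1}S$. These groups vanish at $p$ for $n<q$. Hence the map is bijective on mod $p$ homology below degree $q$ and surjective in degree $q$. The Whitehead theorem then applies to the plus constructions.

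Let $C$ be the common cofiber of the vertical maps in 2.2. By 2.1 there is a cofiber sequence
$$
Wh(*)\xrightarrow{\ \widetilde{\operatorname{trc}}\ }S^1\vee\Sigma\overline X\xrightarrow{\ d\ }C. \tag{2.3}
$$

### Global and local $K$-theory

By Quillen [19], [20], the maps $K(\mathbb Z)\to K(\mathbb Z[1/p])$ and $K(\mathbb Z_p)\to K(\mathbb Q_p)$ have the same homotopy fiber $K(\mathbb F_p)\simeq H\mathbb Z_p$, compatibly with completion. In particular they are injective on $\bar\pi_1$ and bijective on $\bar\pi_n$ for $n\ge2$. On $\bar\pi_0$ they are bijective by rank.

**Theorem 2.4** (Hesselholt–Madsen [11]). *The trace map for $\mathbb Z$ factors as $K(\mathbb Z)\to K(\mathbb Z_p)\to TC(\mathbb Z_p)\simeq TC(\mathbb Z)$, and the second map has cofiber $\Sigma^{-1}H\mathbb Z_p$.*

**Theorem 2.5** (Lichtenbaum–Quillen). *Let $A=\mathbb Z[1/p]$ or $\mathbb Q_p$. The map $\bar\pi_*K(A)\to v_1^{-1}\bar\pi_*K(A)$ is injective, and is bijective in positive degrees. For $i\ge1$ there are isomorphisms and exact sequences, natural in $A$,*
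$$\bar\pi_{2i-1}K(A)\cong H^1_{\text{ét}}(A;\mathbb Z/p(i)),$$
$$0\to H^2_{\text{ét}}(A;\mathbb Z/p(i+1))\to\bar\pi_{2i}K(A)\to H^0_{\text{ét}}(A;\mathbb Z/p(i))\to0 .$$

This combines Thomason's descent theorem [25] with the norm residue theorem of Rost and Voevodsky [26]. See [29, Ch. VI], and also [12] for the local case.

### The spectra $j$ and $ko$

Let $L$ be the periodic Adams summand. Then $\pi_*L=\mathbb Z_p[v_1^{\pm1}]$, $K(1)=L\wedge S/p$, and $KO\simeq\bigvee_{0\le4i<q}\Sigma^{4i}L$. The $K(1)$-local sphere $J$ is the homotopy fiber of $\psi^r-1\colon L\to L$, so $\pi_nJ=0$ for even $n\ne0$. For every spectrum $E$ we have [8, §4]
$$
\bar\pi_*L_{K(1)}E\cong\bar\pi_*(J\wedge E)\cong v_1^{-1}\bar\pi_*E. \tag{2.6}
$$

Put $j=P_0J$, and let $c$ be the homotopy fiber of the unit $e\colon S\to j$. The $\mathbb F_p[v_1]$-module $\bar\pi_*j$ is free on classes $1$ and $\alpha_1$ of degrees $0$ and $q-1$, and $\bar\pi_n(e)$ is bijective for $n\le q+1$ [21, Ch. 1]. Thus $c$ is $q$-connected. It is also $K(1)$-acyclic.

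**Lemma 2.7.** *Suppose that $v_1\colon\bar\pi_nE\to\bar\pi_{n+q}E$ is bijective for all $n\ge2$. Then every map $S^k\to E$ with $k\ge0$ extends over $\Sigma^kj$.*

*Proof.* By (2.6), the fiber $N$ of $E\to L_{K(1)}E$ has no homotopy in degrees $\ge2$. Hence $[\Sigma^kc,N]=0$ by connectivity. Also $[\Sigma^kc,L_{K(1)}E]=0$ by acyclicity. So the obstruction group $[\Sigma^kc,E]$ is zero. ∎

**Lemma 2.8.** *Suppose that $\bar\pi_nE\cong\mathbb F_p$ for $n=m,m+4,m+8,\dots$, that $\bar\pi_nE=0$ otherwise, and that $v_1$ acts injectively. Then $E\simeq\Sigma^mko$, and $L^n(E)=0$ for $n\not\equiv m\bmod4$.*

*Proof.* Write $T=\psi^r-1$. By (2.6) there is an exact sequence
$$K(1)_{n+1}E\to(v_1^{-1}\bar\pi_*E)_n\xrightarrow{\ h\ }K(1)_nE\xrightarrow{\ T\ }K(1)_nE .$$
The operator $T$ is zero on $\pi_*K(1)$. By induction over cells it is nilpotent on the $K(1)$-homology of a finite spectrum, so it is locally nilpotent on $K(1)_*E$. For $n\not\equiv m\bmod4$ it is also injective on $K(1)_nE$, so this group vanishes. It follows that $h$ is injective in every degree.

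The group $K(1)^n(E)$ is the linear dual of $K(1)_nE$ and contains $L^n(E)/p$. Since the function spectrum $F(E,L)$ is complete, we get $L^n(E)=0$ for $n\not\equiv m\bmod 4$. Therefore $L^n(E)\to K(1)^n(E)$ is surjective for $n\equiv m\bmod 4$.

For each $n=m,m+4,\dots,m+q-4$ we can thus choose a map $E\to\Sigma^nL$ whose reduction pairs nontrivially with $h(\bar\pi_nE)$. As $\bar\pi_nE=(\pi_nE)/p$, this means that the map is nonzero on $\bar\pi_n$. Together these maps give $E\to\Sigma^mKO$, which lifts to $\Sigma^mko$ because $E$ is $(m-1)$-connected. The lift is bijective on $\bar\pi_n$ for $n<m+q$, and hence for all $n$ by $v_1$-linearity. ∎

**Lemma 2.9.** *The groups $[ko,\Sigma^3j]$ and $[ko,\Sigma^3ko]$ are zero.*

*Proof.* Let $Y=J$ or $KO$. By 2.8, $L^n(ko)=0$ unless $4\mid n$, so $[ko,\Sigma^3Y]=0$. The fiber $N$ of $\Sigma^3P_0Y\to\Sigma^3Y$ has no homotopy in degrees $\ge2$, and $\pi_0N=\pi_{-2}Y=0$. The unit $S\to ko$ is $1$-connected, so $[ko,N]$ injects into $\pi_0N=0$. ∎

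### Projective spectra in low degrees

**Lemma 2.10.** (a) *The group $\bar\pi_n\overline X$ is zero for $n=0$ and $n=q-1$. It has dimension at most one for even $n<q-2$.*

(b) *Let $Y=\overline X$ or $\mathbb CP^\infty$, with bottom cell $b\colon S^m\to Y$. Then $\bar\pi_{m+q}Y$ is spanned by $v_1b$. If the Hurewicz image of $z\in\pi_{m+q}Y$ is $p$ times a generator, then $z\doteq v_1b\ne0$ in $\bar\pi_{m+q}Y$.*

*Proof.* Consider the spectral sequence $H_s(Y;\bar\pi_tS)\Rightarrow\bar\pi_{s+t}Y$ in total degrees $\le m+q+1$. Only the rows $t=0$, $q-1$ and $q$ occur. The last of these contributes only $v_1b$. The row $t=q-1$ lies in odd total degrees. Since $H_0(\overline X)=0$, this proves (a).

The operation $P^1\colon H^m(Y;\mathbb F_p)\to H^{m+q}(Y;\mathbb F_p)$ is surjective, whereas $P^1$ vanishes on the cohomology of a Moore spectrum. So the Hurewicz map $\bar\pi_{m+q}Y\to H_{m+q}(Y;\mathbb F_p)$ is zero, and only $v_1b$ remains in this degree. In particular no generator of $H_{m+q}(Y)$ is spherical, so $z$ is not divisible by $p$. ∎

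## 3 The splitting at an odd regular prime

From now on **$p$ is an odd regular prime**.

### Global and local units

Let $\zeta$ be a primitive $p$-th root of unity, $R=\mathbb Z[1/p,\zeta]$ and $F=\mathbb Q_p(\zeta)$. The extensions $\mathbb Z[1/p]\subset R$ and $\mathbb Q_p\subset F$ have the same Galois group $\Delta=(\mathbb Z/p)^\times$. The algebra $\mathbb F_p[\Delta]$ is semisimple, with simple modules $\omega^a=\mu_p^{\otimes a}$ for $a\in\mathbb Z/(p-1)$. The next statement is essentially Kummer's lemma.

**Lemma 3.1.** *The map $R^\times/p\to F^\times/p$ is injective. Its source is $\omega\oplus\bigoplus_{a\text{ even}}\omega^a$, and its cokernel is $\omega^0\oplus\bigoplus_{a\text{ odd}}\omega^a$.*

*Proof.* Suppose that $u\in R^\times$ is a $p$-th power in $F$. Adjoining $u^{1/p}$ to $\mathbb Q(\zeta)$ gives a cyclic extension of degree $1$ or $p$. It is unramified away from $p$ and split at the unique prime over $p$. The class number is prime to $p$, so the extension is trivial by class field theory. Thus $u$ is a $p$-th power in $R^\times$.

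Since $p\nmid|\Delta|$, the reduction mod $p$ of a $\Delta$-lattice is determined by its character. By Dirichlet's unit theorem, $R^\times$ modulo torsion has the character of $\mathbb Z[\Delta/\pm1]$. The torsion contributes $\omega$. This identifies $R^\times/p$.

In $F^\times/p$, the valuation contributes $\omega^0$ and the roots of unity contribute $\omega$. The logarithm identifies the principal units modulo torsion with a lattice in $F\cong\mathbb Q_p[\Delta]$. Hence $F^\times/p\cong\omega^0\oplus\omega\oplus\bigoplus_a\omega^a$, which gives the cokernel. ∎

### The cofiber of the trace map

**Proposition 3.2.** *The map $\bar\pi_*K(\mathbb Z)\to\bar\pi_*TC(\mathbb Z)$ is injective, and its cokernel is*
$$
\bar\pi_nC\cong\begin{cases}
\mathbb F_p&\text{for } n\ge1,\ n\equiv0\text{ or }1\bmod q,\\
\mathbb F_p&\text{for } n\ge-1,\ n\equiv3\bmod4,\\
0&\text{otherwise.}
\end{cases}
$$
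*The map $v_1\colon\bar\pi_n\to\bar\pi_{n+q}$ is bijective for $C$ when $n\ge1$, and for $K(\mathbb Z)$ and $TC(\mathbb Z)$ when $n\ge2$.*

*Proof.* The group $\operatorname{Pic}(R)$ has order prime to $p$. Also $\operatorname{Br}(R)=0$, because $\mathbb Q(\zeta)$ has no real place and only one place over $p$ [17, p. 109]. The local invariant gives $\operatorname{Br}(F)\cong\mathbb Q/\mathbb Z$, with trivial $\Delta$-action. So the Kummer sequence yields
$$H^1(R;\mu_p)=R^\times/p,\quad H^2(R;\mu_p)=0,\quad H^1(F;\mu_p)=F^\times/p,\quad H^2(F;\mu_p)=\omega^0,$$
and $H^0=\omega$ in both cases. For $A=\mathbb Z[1/p]$ or $\mathbb Q_p$ we have
$$H^s(A;\mathbb Z/p(i))=\bigl(H^s(A[\zeta];\mu_p)\otimes\omega^{i-1}\bigr)^\Delta .$$

By 2.5 and 3.1, the map $K(\mathbb Z[1/p])\to K(\mathbb Q_p)$ is therefore injective on $\bar\pi_n$ for $n\ge1$. It is bijective on $\bar\pi_0$. In positive degrees its cokernel has the following basis.

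- The summand $\omega^0$ in 3.1 gives one class in each degree $\equiv1\bmod q$.
- The odd characters in 3.1 give one class in each degree $\equiv3\bmod4$.
- The group $H^2(F;\mu_p)$ gives one class in each degree $\equiv0\bmod q$.

By localization, $K(\mathbb Z)\to K(\mathbb Z_p)$ is also injective on $\bar\pi_*$ and has the same cofiber. By 2.4, replacing $K(\mathbb Z_p)$ with $TC(\mathbb Z)$ adds one class in degree $-1$ and changes no other group. The assertions about $v_1$ follow from 2.5 through these identifications. ∎

### Splitting off the cokernel of J

**Theorem 3.3.** *There is an equivalence $C\simeq\Sigma j\vee\Sigma^{-1}ko$ under which the map $d$ of (2.3) becomes a wedge sum*
$$\Sigma e\vee\bar d\colon S^1\vee\Sigma\overline X\longrightarrow\Sigma j\vee\Sigma^{-1}ko .$$
*The map $\bar d$ is surjective on $\bar\pi_n$ for $n\le q$. Consequently there is a cofiber sequence (1.1), and*
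$$Wh(*)\simeq\Sigma c\vee W,\qquad W=\operatorname{hofib}(\bar d).$$

*Proof.* By 2.2 and 3.2, the composite $TC(S)\to TC(\mathbb Z)\to C$ is surjective on $\bar\pi_n$ for $n\le q$. It vanishes on the unit summand, so $d$ is surjective in the same range.

By 2.7 and 3.2, the map $S^1\to TC(S)\to TC(\mathbb Z)$ extends to a map $\Sigma j\to TC(\mathbb Z)$. Let $i\colon\Sigma j\to C$ be its composite with the projection, so that $i\circ\Sigma e=d|S^1$. By 2.10(a), the summand $\Sigma\overline X$ has no mod $p$ homotopy in degrees $1$ and $q$. Hence $\bar\pi_n(i)$ is surjective, and thus bijective, in these two degrees. By $v_1$-linearity, $i$ maps $\bar\pi_*\Sigma j$ isomorphically onto the first family of groups in 3.2.

Let $\sigma\colon C\to D$ be the cofiber of $i$, and put $\bar d=\sigma d|\Sigma\overline X$. Then $\bar\pi_*D$ is the second family in 3.2, and $\bar d$ is surjective on $\bar\pi_n$ for $n\le q$.

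Multiplication by $v_1$ is injective on $\bar\pi_nD$ for $n\ge3$, by 3.2. It is injective for $n=-1$ as well. Indeed, $\bar\pi_{q-1}D\ne0$ is the image of $\bar\pi_{q-1}\Sigma\overline X$, which consists of $v_1$-multiples by 2.10(b). So $D\simeq\Sigma^{-1}ko$ by 2.8.

The connecting map $D\to\Sigma^2j$ is null by 2.9. Choose a retraction $\rho\colon C\to\Sigma j$ of $i$. Then $(\rho,\sigma)\colon C\to\Sigma j\vee D$ is an equivalence, and it takes $d|S^1$ to $(\Sigma e,0)$.

It remains to see that $\rho d|\Sigma\overline X$ is null. The cells of $\overline X$ lie in nonzero even dimensions, where $j$ has no homotopy. So a null-homotopy can be constructed one skeleton at a time. ∎

## 4 Homotopical analysis

We now show that $\bar d$ is surjective on integral homotopy. Periodicity gives this at once for mod $p$ homotopy. The task is to find periodic families that consist of reductions of integral classes.

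### Powers of the Bott element

The tensor product of line bundles makes $\mathbb CP^\infty_+$ a ring spectrum, with augmentation ideal $\mathbb CP^\infty$. Let $\beta\in\pi_2\mathbb CP^\infty$ be the class of $\mathbb CP^1$. The Pontryagin ring is a divided power algebra, so $\beta^n\in\pi_{2n}\mathbb CP^\infty$ has Hurewicz image $n!\,b_n$.

**Lemma 4.1.** *For $n\ge1$ we have $\beta^{n+p-1}\doteq v_1\beta^n$ in $\bar\pi_*\mathbb CP^\infty$.*

*Proof.* Since $p!\doteq p$, the case $n=1$ is 2.10(b). Multiplication by $\beta^{n-1}$ is induced by a map of spectra, so it commutes with $v_1$. This gives the general case. ∎

### Lifting to the stunted projective spectrum

**Lemma 4.2.** *There is a map of spectra $\theta\colon\mathbb CP^\infty\to\overline X$ with $\theta_*(b_n)=(r^{n+1}-1)\,b_n$ for all $n\ge1$.*

*Proof.* We define two maps $f,g\colon Th(-\gamma^{\otimes r})\to Th(-\gamma)=X$. Use the Thom isomorphisms to identify $H_{2n}$ of either spectrum with $H_{2n+2}(\mathbb CP^\infty_+)$.

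The power map $v\mapsto v^{\otimes r}$ is a fiberwise map $S^\gamma\to S^{\gamma^{\otimes r}}$ of degree $r$. Let $f$ be induced by its fiberwise dual. It multiplies homology by $r$, so it is an equivalence. Let $g$ be the map of Thom spectra over the self-map of $\mathbb CP^\infty$ that classifies $\gamma^{\otimes r}$. It multiplies $H_{2n}$ by $r^{n+1}$.

The self-map $r\,gf^{-1}-1$ of $X$ then multiplies $b_n$ by $r^{n+1}-1$. It is zero on $\pi_{-2}X=H_{-2}(X)$, so it factors through $X/S^{-2}=\mathbb CP^\infty_+$. Restrict the resulting map to $\mathbb CP^\infty$ and project from $X$ to $\overline X$. ∎

### Torsion in the Whitehead spectrum

**Theorem 4.3.** *The map $\bar d\colon\Sigma\overline X\to\Sigma^{-1}ko$ is split surjective on all homotopy groups. There is a cofiber sequence*
$$\Sigma^2ko\longrightarrow W\xrightarrow{\ \tau\ }P_0\Sigma\overline X\longrightarrow\Sigma^3ko$$
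*in which $\pi_*(\tau)$ is split injective and restricts to an isomorphism of torsion subgroups. Hence*
$$\operatorname{tors}\pi_*Wh(*)\cong\pi_*(\Sigma c)\oplus\operatorname{tors}\pi_*\operatorname{hofib}(t).$$

*Proof.* The nonzero homotopy groups of $\Sigma^{-1}ko$ are copies of $\mathbb Z_p$ in the degrees $2n+1$ with $n\ge-1$ odd. In the bottom degree, $\pi_{-1}(\bar d)\colon\mathbb Z_p\to\mathbb Z_p$ is surjective mod $p$ by 3.3, so it is bijective.

For $n\ge1$ put
$$z_n=\theta_*(\beta^n)\in\pi_{2n}\overline X .$$
Its Hurewicz image is $(r^{n+1}-1)\,n!\,b_n$. The coefficient is a unit for $n\le p-3$, and is $p$ times a unit for $n=p-2$. By 2.10, the reduction of $z_n$ therefore spans $\bar\pi_{2n}\overline X$ for $1\le n\le p-2$. So 3.3 shows that $\bar d_*(\Sigma z_n)$ is nonzero mod $p$ for the odd $n$ in this range.

By 4.1,
$$\bar d_*(\Sigma z_{n+p-1})\doteq v_1\,\bar d_*(\Sigma z_n)\quad\text{in }\bar\pi_*\Sigma^{-1}ko,$$
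and $v_1$ acts injectively on this module. By induction, $\bar d_*(\Sigma z_n)$ is nonzero mod $p$ for every odd $n\ge1$. It therefore generates $\pi_{2n+1}\Sigma^{-1}ko$.

We obtain short exact sequences of $\mathbb Z_p$-modules
$$0\to\pi_*W\to\pi_*\Sigma\overline X\to\pi_*\Sigma^{-1}ko\to0 .$$
The right hand terms are free, so the sequences split and all torsion of the middle term lies in $\pi_*W$. Finally, $\bar d$ is bijective on homotopy in negative degrees. Hence $W$ is also the homotopy fiber of $P_0\bar d$, whose target is $P_0\Sigma^{-1}ko\simeq\Sigma^3ko$. ∎

This completes the proof of (1.1), (1.2) and (1.3).

## 5 Two refinements

### The linearization map

**Theorem 5.1.** *Linearization induces a map of cofiber sequences*
$$
\begin{array}{ccccccc}
\Sigma^2ko&\longrightarrow&W&\xrightarrow{\ \tau\ }&P_0\Sigma\overline X&\longrightarrow&\Sigma^3ko\\
\|&&\downarrow{\scriptstyle\ell}&&\downarrow{\scriptstyle\ell}&&\|\\
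\Sigma^2ko&\xrightarrow{\ 0\ }&\Sigma^5ko&\longrightarrow&\Sigma^3ku&\longrightarrow&\Sigma^3ko,
\end{array}
$$
*where $\Sigma^5ko\simeq K(\mathbb Z)/j$ and $\Sigma^3ku\simeq P_0\bigl(TC(\mathbb Z)/(j\vee\Sigma j)\bigr)$. The lower row is the split Bott sequence, given by complexification and realification. The two maps $\ell$ have the same homotopy fiber and are $q$-connected.*

*Proof.* The unit $S\to K(\mathbb Z)$ extends over $j$ by 2.7. Together with the map chosen in 3.3, this gives $j\vee\Sigma j\to TC(\mathbb Z)$. Let $U$ be its cofiber. Dividing $K(\mathbb Z)\to TC(\mathbb Z)\to C$ by $j\to j\vee\Sigma j\to\Sigma j$ gives a cofiber sequence
$$K(\mathbb Z)/j\to U\to D .$$

By 2.1 and 3.3, the sequence $W\to\Sigma\overline X\to D$ is a wedge summand of $A(*)\to TC(S)\to C$. Linearization thus maps it to the displayed sequence, by the identity on $D$. The other two components, which we call $\ell$, have the same fiber. One of them is the map
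$$TC(S)/(S\vee S^1)\to TC(\mathbb Z)/(j\vee\Sigma j),$$
which is $q$-connected because $\lambda$ and $e$ are.

By 3.1 and the calculation in 3.2, $\bar\pi_*K(\mathbb Z)$ has one generator in each degree $n\ge0$ with $n\equiv0$ or $-1\bmod q$, one in each degree $5,9,13,\dots$, and no others. There is none in degree $1$ because $K_1(\mathbb Z)=\{\pm1\}$. The classes $1$ and $\alpha_1$ are nonzero in $\bar\pi_*K(\mathbb Z)$ by 2.1 and 2.2, and $v_1$ acts injectively by 2.5. So $\bar\pi_*j$ maps isomorphically onto the first family. Now 2.8 gives $K(\mathbb Z)/j\simeq\Sigma^5ko$.

Passing to connective covers, we get a cofiber sequence $\Sigma^5ko\to P_0U\to\Sigma^3ko$, which splits by 2.9. The Bott sequence $\Sigma^5ko\to\Sigma^3ku\to\Sigma^3ko$ splits for the same reason, so the two sequences can be identified. ∎

### The quaternionic summand

**Theorem 5.2.** *There are splittings $\overline X\simeq\mathbb HP^\infty\vee X'$ and $Wh(*)\simeq\Sigma c\vee\Sigma\mathbb HP^\infty\vee W'$, and a cofiber sequence*
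$$\Sigma^2ko\longrightarrow W'\xrightarrow{\ \tau\ }P_0\Sigma X'\xrightarrow{\ \delta\ }\Sigma^3ko .$$
*The map $\tau$ identifies $\pi_*W'$ with the direct summand $\operatorname{tors}\pi_*\Sigma X'$. The map $\delta$ is injective on mod $p$ cohomology in degrees $\le2p$.*

*Proof.* The bundle $\mathbb CP^\infty\to\mathbb HP^\infty$ has fiber $S^2$. Its Becker–Gottlieb transfer [2], followed by the projection, multiplies homology by $\chi(S^2)=2$. So the composite
$$\mathbb HP^\infty\longrightarrow\mathbb CP^\infty\xrightarrow{\ \theta\ }\overline X\longrightarrow\mathbb CP^\infty\longrightarrow\mathbb HP^\infty$$
multiplies $H_{4k}$ by $2(r^{2k+1}-1)$. This is a unit, since $p-1$ does not divide $2k+1$. We obtain the splitting of $\overline X$, and the homology of $X'$ has one generator in each degree $-2,2,6,\dots$.

The cells of $\Sigma\mathbb HP^\infty$ lie in dimensions $\equiv1\bmod4$, where $\Sigma^{-1}ko$ has no homotopy. So $\bar d$ is null on this summand, which gives $W\simeq\Sigma\mathbb HP^\infty\vee W'$ and the cofiber sequence. By 4.3, $\pi_*(\delta)$ is surjective. In each degree its source is finitely generated over $\mathbb Z_p$ and its target is free of the same rank. Its kernel $\pi_*W'$ is therefore the torsion subgroup.

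Lastly, $S/p\to H\mathbb F_p$ is $(q-1)$-connected, so the mod $p$ Hurewicz map of $\Sigma^3ko$ is surjective in degrees $\le q+2=2p$. Since $\bar\pi_*(\delta)$ is surjective, $\delta$ is surjective on mod $p$ homology in this range. Dualizing gives the last assertion. ∎
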